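\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Sp}[1]{\ensuremath{\Sigma^p_{#1}}}
\newcommand{\Pp}[1]{\ensuremath{\Pi^p_{#1}}}
\newcommand{\Dp}[1]{\ensuremath{\Delta^p_{#1}}}
\newcommand{\CIRC}{\mathrm{CIRC}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\pre}{\mathrm{prec}}
\newcommand{\just}{\mathrm{just}}
\newcommand{\cons}{\mathrm{cons}}

\title{Redundancy in Non-Monotonic Reasoning: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Short proofs are given of Liberatore's theorems on the complexity of
redundancy in circumscription and default logic. The four hardness
results for default logic, from \Pp2\ to \Sp4, are obtained from a
single construction.
\end{abstract}

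\section{Introduction}

This paper is about the cost of deciding whether something can be
deleted from a circumscriptive \cite{mcca} or default \cite{reit}
theory without changing its meaning. The question has two forms. A
given clause is redundant if deleting it preserves equivalence; a set of
clauses is redundant if deleting some of them, at least one, does. For
default logic, the clauses are those of the background theory, and two
theories may be compared by their extensions (faithful equivalence) or
by their skeptical consequences (consequence-equivalence).

Liberatore \cite{libe} showed that these problems are complete for the
following classes, where default logic is that of Reiter or its
justified variant.

\begin{center}
\begin{tabular}{lcc}
 & clause & formula \\
\hline
circumscription & \Pp2 & \Pp2 \\
default logic, faithful equivalence & \Pp2 & \Sp3 \\
default logic, consequence-equivalence & \Pp3 & \Sp4
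\end{tabular}
\end{center}

We give a new proof of the whole table. We also prove all its hardness
results for constrained and rational default logic, and the upper bounds
of the last row for these two semantics. The further problem of deleting
default rules, to which \cite{libe} transfers these results, is not
treated here.

The last row is the difficult one. In the preprint \cite{libe}, to which
our comparisons refer, \Pp3-hardness comes from six families of
defaults. These are built around an example of two theories that agree
on consequences but not on extensions, and their processes are followed
stage by stage. Hardness for \Sp4\ then requires four more lemmas, which
add existential variables to the reduction one at a time. This method of
raising a reduction is developed further in \cite{raise}.

We use instead two defaults for each variable to be guessed, and three
other defaults that exclude each other. The matrix of the quantified
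Boolean formula occurs only in two preconditions $A$ and $B$. It thus
plays no role in the consistency checks, and the extensions can be
listed once, for arbitrary $A$ and $B$ and for every subset of the
background theory. Each of the four hardness results then amounts to a
choice of these two formulae and of the background theory. For
circumscription, one reduction serves both clauses and formulae.

Several ingredients are borrowed. Guessing an assignment by pairs of
defaults is standard \cite{gott,stil}. Hiding a guess behind a disjunct
is done in \cite{libe}, and to our recollection goes back to the work of
Liberatore and Schaerf on model checking \cite{libe-scha}. Also from
\cite{libe} are the encoding of a variable by two unit clauses and the
use of the negated background theory as a justification. The reduction
for circumscription merges and trims the two constructions of
\cite{libe}, and relies on the saturation technique of Eiter and Gottlob
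\cite{eite-gott}. The upper bounds follow the usual lines
\cite{libe,rosa}. None of the results of these papers is assumed.

\section{Preliminaries}

All formulae are propositional, and a finite set of formulae stands for
their conjunction. Clauses are not tautological. A model is identified
with the set of variables it makes true. An assignment over a set of
variables is written as a set of literals, one for each variable. The
symbol $\subset$ denotes strict containment, and $\top$ and $\bot$ are
the constants true and false.

We use the following facts on the polynomial hierarchy
\cite{stoc,wrat}. Validity of quantified Boolean formulae (QBFs) with
$k$ alternating nonempty blocks is \Sp{k}-complete if the first block is
existential and \Pp{k}-complete if it is universal. For the prefix
$\forall\exists$, the matrix may be taken to be a set of clauses. The
class \Dp2\ contains the conditions that can be checked in polynomial
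time with a satisfiability oracle. Such a condition, preceded by $k$
alternating quantifiers over objects of polynomial size, is in
\Sp{k+1}\ or \Pp{k+1}, according to the first quantifier.

\section{Circumscription}

Let $\CIRC(\Pi)$ be the set of the $\subseteq$-minimal models of a set
of clauses $\Pi$. A clause $\gamma\in\Pi$ is \emph{redundant} if
$\CIRC(\Pi\setminus\{\gamma\})=\CIRC(\Pi)$. The formula $\Pi$ is
\emph{redundant} if $\CIRC(\Pi')=\CIRC(\Pi)$ for some $\Pi'\subset\Pi$.

\subsection{Clause-Redundancy vs.\ Formula-Redundancy}

Equivalence to a subset can be expressed without mentioning minimality.

\begin{lemma}\label{contain}
For $\Pi'\subseteq\Pi$, we have $\CIRC(\Pi')=\CIRC(\Pi)$ if and only if
every model of $\Pi'$ contains a model of $\Pi$.
\end{lemma}

\begin{proof}
Every model of $\Pi'$ contains a minimal one, which gives the ``only
if'' direction. Conversely, assume the condition, and recall that the
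models of $\Pi$ are models of $\Pi'$. A minimal model of $\Pi'$ must
coincide with the model of $\Pi$ it contains, and is then minimal for
$\Pi$. If $M$ is minimal for $\Pi$, a model of $\Pi'$ inside $M$
contains a model of $\Pi$, which can only be $M$. Hence $M$ is minimal
for $\Pi'$.
\end{proof}

This condition remains true when clauses of $\Pi$ are added to $\Pi'$.
A formula is therefore redundant exactly when one of its clauses is.

\subsection{Complexity of Redundancy}

It is now enough to build a formula in which only one clause can be
redundant.

\begin{theorem}
Clause and formula redundancy under circumscription are \Pp2-complete.
\end{theorem}

\begin{proof}
The condition of Lemma~\ref{contain} is in \Pp2, and so is a disjunction
of polynomially many such conditions. This proves membership.

For hardness, take a QBF $\forall X\exists Y.\Gamma$, where $\Gamma$ is
a set of clauses. With a new variable $a$, let
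$\Delta=\{\neg a\vee y\mid y\in Y\}\cup\{a\vee\delta\mid\delta\in\Gamma\}$.
Take new variables $t$ and $s_\delta$ for $\delta\in\Delta$, and a new
copy $v'$ of every variable $v$ mentioned so far. Let
$\Pi=\Pi_1\cup\Pi_2\cup\Pi_3\cup\{\gamma\}$, where
\begin{align*}
\Pi_1 &= \{v\vee v'\mid v\in X\cup\{t\}\cup\{s_\delta\mid\delta\in\Delta\}\},
&
\Pi_3 &= \{\delta\vee s_\delta\mid\delta\in\Delta\},
\\
\Pi_2 &= \{\neg t\vee v\vee v'\mid v\in Y\cup\{a\}\},
&
\gamma &= \neg a\vee t\vee\textstyle\bigvee_{\delta\in\Delta}s_\delta .
\end{align*}

\emph{No clause $\kappa\neq\gamma$ is redundant.} Consider the models
that make $t$ and all $s_\delta$ true and give each $v'$ the value
opposite to $v$. They all satisfy $\Pi$, and their values on
$X\cup Y\cup\{a\}$ are arbitrary. We modify one of them into a model $M$
that falsifies $\kappa$ and no other clause.
\begin{enumerate}
\item If $\kappa\in\Pi_1\cup\Pi_2$ contains $v\vee v'$, make both $v$
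and $v'$ false. In the case $v=s_\delta$, start from a model that
satisfies $\delta$.
\item If $\kappa=\delta\vee s_\delta$, start from a model that falsifies
$\delta$, and swap the values of $s_\delta$ and $s_\delta'$.
\end{enumerate}
Suppose that $N\subseteq M$ satisfies $\Pi$. Then $\kappa\notin\Pi_1$,
as a positive clause false in $M$ is false in $N$. Hence $t'\notin M$,
so $t\in N$, and by $\Pi_1\cup\Pi_2$ the model $N$ contains a variable
of every pair $v,v'$. Since $M$ contains at most one of each pair,
$N=M$, which falsifies $\kappa$. This is a contradiction, and $\kappa$
is irredundant by Lemma~\ref{contain}.

\emph{The clause $\gamma$ is redundant if and only if the QBF is valid.}
A model of $\Pi\setminus\{\gamma\}$ that falsifies $\gamma$ makes $a$
true, and $t$ and all $s_\delta$ false. Therefore, for some assignment
$\omega$ over $X$, it contains
\[
M_\omega=\{a\}\cup Y\cup\{t'\}\cup\{s'_\delta\mid\delta\in\Delta\}
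\cup\{x\mid x\in\omega\}\cup\{x'\mid\neg x\in\omega\}.
\]
Each $M_\omega$ is itself a model of $\Pi\setminus\{\gamma\}$. By
Lemma~\ref{contain}, $\gamma$ is redundant exactly when every $M_\omega$
contains a model of $\Pi$. A subset of $M_\omega$ satisfies $\Pi$ if and
only if it keeps all elements outside $\{a\}\cup Y$ (by $\Pi_1$), omits
$a$ (by $\gamma$), and satisfies $\Gamma$ (by $\Pi_3$). Such a subset
exists exactly when $\omega\cup\Gamma$ is consistent.

Validity of the QBF is thus equivalent both to the redundancy of
$\gamma$ and to that of $\Pi$.
\end{proof}

\section{Default Logic}

A default $d=\frac{\alpha:\beta}{\gamma}$ has precondition
$\pre(d)=\alpha$, justification $\just(d)=\beta$ and consequence
$\cons(d)=\gamma$. An omitted precondition is $\top$. A default theory
$\langle D,W\rangle$ consists of a finite set of defaults and a finite
set of clauses, called the background theory.

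We follow the operational presentation of the semantics \cite{anto}. For
a sequence $\pi$ of distinct defaults, let $\In(\pi)$ be $W$ together
with their consequences. The sequence is a \emph{process} if the
precondition of each default is entailed by $W$ and the consequences of
the earlier ones. Reiter and justified \cite{luka} default logic are
\emph{local}; constrained \cite{delg} and rational \cite{miki} default
logic are \emph{global}.

\begin{description}
\item[Local:] $\pi$ is \emph{successful} if each of its justifications
is consistent with $\In(\pi)$. A default is \emph{applicable} if
$\In(\pi)$ entails its precondition and is consistent with its
justification.
\item[Global:] $\pi$ is \emph{successful} if $\In(\pi)$ and all
justifications of $\pi$ are jointly consistent. A default is
\emph{applicable} if $\In(\pi)$ entails its precondition, and its
justification is consistent with $\In(\pi)$ and those of $\pi$ taken
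together.
\end{description}

Reiter and rational default logic \emph{select} the successful processes
to which no further default is applicable. Justified and constrained
default logic select the maximal successful processes, those to which no
default can be appended so as to obtain a successful process. A default
that can be so appended is applicable. Hence, in all four semantics,
selected processes are maximal, and a successful process to which no
further default is applicable is selected. The \emph{extensions} are the
formulae $\In(\pi)$ with $\pi$ selected, taken up to logical
equivalence.

\subsection{Equivalence and Redundancy}

Fix a set of defaults $D$. Two background theories are \emph{faithfully
equivalent}, written $S\equiv^e_D W$, if $\langle D,S\rangle$ and
$\langle D,W\rangle$ have the same extensions. They are
\emph{consequence-equivalent}, written $S\equiv^c_D W$, if the
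disjunctions of their extensions are equivalent. For either notion, a
clause $\gamma\in W$ is \emph{redundant} if $W\setminus\{\gamma\}$ is
equivalent to $W$, and $W$ is \emph{redundant} if some $S\subset W$ is.

The upper bounds are obtained by counting quantifiers.

\begin{lemma}\label{member}
Checking $S\equiv^c_D W$ is in \Pp3\ for all four semantics. Checking
$S\equiv^e_D W$ is in \Pp2\ for Reiter and justified default logic.
\end{lemma}

\begin{proof}
By the definitions, whether a sequence is a selected process is in \Dp2.
Consequence-equivalence says that, for every selected process $\pi$ of
either theory and every model $M$ of $\In(\pi)$, there exists a selected
process of the other theory whose extension is true in $M$. This is in
\Pp3.

Faithful equivalence says that, for every selected process $\pi$ of
either theory, $E=\In(\pi)$ is an extension of the other. It remains to
show that this last test is in \Dp2\ for the local semantics. Let $G$ be
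the set of defaults $d$ such that $E\models\pre(d)\wedge\cons(d)$ and
$\just(d)$ is consistent with $E$. A selected process generating $E$
contains only defaults of $G$. It contains all of them, because
appending a missing one would affect neither $E$ nor success. So we
compute $G$ and order it by repeatedly appending any default whose
precondition is already entailed. Since entailment is monotonic, this
yields a process made of all of $G$ whenever there is one. We then check
that this process is selected and generates $E$; neither property
depends on the order.
\end{proof}

\subsection{A Theory with Three Kinds of Extensions}

Let $X$, $Y$ and $W$ be disjoint sets of variables, with $W$ nonempty.
We use $W$ as a background theory made of unit clauses. Let $A$ and $B$
be formulae over any variables, and let $c$ and $e$ be new variables.
From now on, $\omega$ ranges over the assignments over $X$ and $\eta$
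over those over $Y$.

The set $D$ contains a default for each literal $\ell$ over $X\cup Y$,
\[
d_\ell=\frac{:\ell}{\ell}\quad\text{for $\ell$ over $X$},
\qquad\qquad
d_\ell=\frac{:\neg c\wedge\ell}{c\vee\ell}\quad\text{for $\ell$ over $Y$},
\]
and the following three, where $g$ stands for $c$ in the local semantics
and for $e$ in the global ones:
\[
d_N=\frac{:W\wedge\neg c\wedge\neg e}{W\wedge\neg c},
\qquad
d_A=\frac{c\vee A:W\wedge g}{W\wedge(c\vee e)},
\qquad
d_B=\frac{c\vee B:\neg W}{\neg W}.
\]

The defaults $d_\ell$ guess $\omega$ and $\eta$, but $\eta$ leaves no
trace on the models where $c$ is true. The neutral default $d_N$
recovers the models of $W$ where $c$ is false, whatever clauses have
been deleted. Those where $c$ is true can only be recovered by proving
$A$. Proving $B$ produces an extension that contradicts $W$.

\begin{lemma}\label{extensions}
For every $S\subseteq W$ and in all four semantics, the extensions of
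$\langle D,S\rangle$ are exactly the following:
\begin{align*}
E_N(\omega,\eta)&=W\wedge\omega\wedge\eta\wedge\neg c
 &&\text{for all $\omega$ and $\eta$;}\\
E_A(\omega,\eta)&=W\wedge\omega\wedge(c\vee(\eta\wedge e))
 &&\text{if $S\wedge\omega\wedge\eta\models A$;}\\
E_B(\omega,\eta)&=S\wedge\neg W\wedge\omega\wedge(c\vee\eta)
 &&\text{if $S\wedge\omega\wedge\eta\models B$ and $S\neq W$.}
\end{align*}
\end{lemma}

\begin{proof}
If $S=W$, the justification of $d_B$ contradicts the background theory,
and we discard this default. Divide the defaults into groups:
$\{d_v,d_{\neg v}\}$ for each $v\in X\cup Y$, and $\{d_N,d_A,d_B\}$.

\emph{Two defaults of the same group exclude each other.} Indeed, in the
local semantics the consequence of each contradicts the justification of
the other, and in the global ones their justifications contradict each
other. A successful process thus contains at most one default of each
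group, and if it contains one, the others are not applicable.

\emph{A process with at most one default of each group is successful.}
It is enough to verify the consistency conditions for a set with exactly
one of each. Its defaults $d_\ell$ define $\omega$ and $\eta$. Its
consequences, together with $S$, are equivalent to $E_N(\omega,\eta)$,
$E_A(\omega,\eta)$ or $E_B(\omega,\eta)$, according to whether it
contains $d_N$, $d_A$ or $d_B$. Take a model of
$S\wedge\omega\wedge\eta\wedge\neg c$ that satisfies $W\wedge\neg e$,
$W\wedge e$ or $\neg W$, respectively. It satisfies all consequences and
justifications in the set, except the justification $W\wedge c$ of $d_A$
in the local semantics. This one is also consistent with
$E_A(\omega,\eta)$, as any model of $W\wedge\omega\wedge c$ shows.

Every group has a default without precondition, so a successful process
that misses a group is not maximal. The selected processes are therefore
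exactly those with one default of each group. Only $d_A$ and $d_B$ have
preconditions, and we may as well place them last. At that point
$S\wedge\omega\wedge(c\vee\eta)$ has been derived. Since $c$ is new,
this formula entails $c\vee A$ if and only if
$S\wedge\omega\wedge\eta\models A$. The same holds for $B$.
\end{proof}

In particular, all these theories have extensions. Comparing the lists
for $S$ and $W$, the two forms of equivalence turn out to differ in one
quantifier.

\begin{lemma}\label{compare}
Let $W\models A$ and $S\subset W$. Then $S\equiv^e_D W$ if and only if
\eqref{noB} and \eqref{allA} hold, and $S\equiv^c_D W$ if and only if
\eqref{noB} and \eqref{someA} hold.
\begin{align}
\forall\omega\,\forall\eta\,.\quad & S\wedge\omega\wedge\eta\not\models B
\label{noB}\\
\forall\omega\,\forall\eta\,.\quad & S\wedge\omega\wedge\eta\models A
\label{allA}\\
\forall\omega\,\exists\eta\,.\quad & S\wedge\omega\wedge\eta\models A
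\label{someA}
\end{align}
\end{lemma}

\begin{proof}
The extensions of $\langle D,W\rangle$ are all $E_N(\omega,\eta)$ and
all $E_A(\omega,\eta)$, and their disjunction is equivalent to $W$. Each
$E_B(\omega,\eta)$ is consistent and contradicts $W$, so both
equivalences require \eqref{noB}. Under this condition,
$\langle D,S\rangle$ has all extensions $E_N$, some of the $E_A$, and no
others.

The formulae $E_A(\omega,\eta)$ are pairwise inequivalent, since
conjoining $\neg c$ reveals $\omega$ and $\eta$. Unlike the $E_N$, they
are consistent with $c$. Faithful equivalence therefore requires exactly
that none of them is missing, which is \eqref{allA}.

The models of the $E_N$ are those of $W\wedge\neg c$. Moreover,
$E_A(\omega,\eta)\wedge c$ is equivalent to $W\wedge\omega\wedge c$,
regardless of $\eta$. The disjunction of the extensions is therefore
equivalent to $W$ exactly when some $E_A(\omega,\eta)$ is present for
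each $\omega$, which is \eqref{someA}.
\end{proof}

\subsection{Complexity of Clause Redundancy}

For the redundancy of a clause, a background theory of one variable is
enough.

\begin{theorem}\label{clause}
In all four semantics, clause redundancy is \Pp2-hard for faithful
equivalence and \Pp3-hard for consequence-equivalence, even if the
background theory is a single unit clause.
\end{theorem}

\begin{proof}
Let $W=\{w\}$, with $w$ new, and apply Lemma~\ref{compare} to
$S=\emptyset$.

Given $\forall X\exists Z.F$, take $Y=\emptyset$, $A=\top$ and
$B=\neg F$. Condition \eqref{allA} is true, and \eqref{noB} says that
the QBF is valid.

Given $\forall X\exists Y\forall Z.F$, take $A=w\vee F$ and $B=\bot$.
Condition \eqref{noB} is true, and \eqref{someA} says that the QBF is
valid.
\end{proof}

Hardness for \Pp2\ is also stated in \cite{libe} for normal defaults
without preconditions. This follows from the classical reduction for
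skeptical entailment \cite{gott,stil}, which we recall. Take the
defaults $\frac{:\ell}{\ell}$ for the literals over $X$, and
$\frac{:F\wedge w}{F\wedge w}$. All four semantics add to
$S\subseteq\{w\}$ a maximal consistent set of consequences. This gives
one extension for each $\omega$, namely $\omega\wedge F\wedge w$ if
$\omega\wedge F$ is consistent and $\omega\wedge S$ otherwise. So $w$ is
redundant in $\{w\}$, for either equivalence, if and only if
$\forall X\exists Z.F$ is valid.

\subsection{Complexity of Formula Redundancy}

When $S$ is not given, its choice provides an outer existential
quantifier. The defaults keep the same form.

\begin{theorem}\label{formula}
In all four semantics, formula redundancy is \Sp3-hard for faithful
equivalence and \Sp4-hard for consequence-equivalence.
\end{theorem}

\begin{proof}
Let $U$ be the outer block of the QBF, and let $U'=\{u'\mid u\in U\}$ be
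a set of new variables. Define $W=U\cup U'$ and, for $S\subseteq W$,
\[
R=\bigwedge_{u\in U}\neg(u\wedge u'),
\qquad
L(S)=(S\cap U)\cup\{\neg u\mid u'\in S\}.
\]
Every assignment over $U$ is $L(S)$ for some $S\subset W$, while $L(W)$
is inconsistent. The formula $S\wedge R$ entails $L(S)$. Conversely, a
model of $L(S)$ becomes one of $S\wedge R$ when each $u'$ is made true
exactly if $u'\in S$. Thus, for every formula $H$ that does not mention
$U'$,
\begin{equation}\label{read}
S\wedge\omega\wedge\eta\models R\rightarrow H
\quad\text{if and only if}\quad
L(S)\wedge\omega\wedge\eta\models H .
\end{equation}

Given $\exists U\forall X\exists Z.F$, take
\[
Y=\emptyset,\qquad
A=\bigwedge_{u\in U}(u\vee u'),\qquad
B=R\rightarrow\neg F .
\]
Clearly $W\models A$. Condition \eqref{allA} says that $L(S)$ mentions
every variable of $U$. By \eqref{read}, condition \eqref{noB} says that
$L(S)\wedge\omega\wedge F$ is consistent for every $\omega$. Together,
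they say that $L(S)$ is an assignment over $U$ that makes
$\forall X\exists Z.F$ true. By Lemma~\ref{compare}, $W$ is redundant
for faithful equivalence if and only if the QBF is valid.

Given $\exists U\forall X\exists Y\forall Z.F$, take
\[
A=R\rightarrow F,\qquad B=R\rightarrow\bot .
\]
Here $W\models A$ because $W$ contradicts $R$. By \eqref{read},
condition \eqref{noB} says that $L(S)$ is consistent, and \eqref{someA}
says that for every $\omega$ there is an $\eta$ with
$L(S)\wedge\omega\wedge\eta\models F$. If both hold, any assignment over
$U$ that contains $L(S)$ makes $\forall X\exists Y\forall Z.F$ true.
Conversely, both hold if $L(S)$ is an assignment that makes this formula
true. By Lemma~\ref{compare}, $W$ is redundant for
consequence-equivalence if and only if the QBF is valid.
\end{proof}

All these reductions take polynomial time. Clause redundancy is one
equivalence test, and formula redundancy is such a test preceded by the
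guess of a proper subset. Lemma~\ref{member} therefore gives upper
bounds that match Theorems~\ref{clause} and~\ref{formula}.

\begin{corollary}
For faithful equivalence, clause redundancy is \Pp2-complete and formula
redundancy is \Sp3-complete in Reiter and justified default logic. For
consequence-equivalence, they are \Pp3-complete and \Sp4-complete,
respectively, in Reiter, justified, constrained and rational default
logic.
\end{corollary}

\end{document}
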